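\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\,\square\,}

\begin{document}

\title{Weakly distance-regular digraphs whose underlying graphs are Hamming graphs, folded cubes or Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Suzuki asked which orientations of distance-regular graphs are weakly distance-regular. Yang, Zeng and Wang studied this question for Hamming graphs, folded cubes and Doob graphs, assuming that the attached association scheme is commutative. In this paper, we answer it for all three families with no such assumption. Every digraph that occurs turns out to be commutative. Our lists also contain infinite families for Hamming graphs, and two digraphs for folded cubes, that are missing from the earlier ones.
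\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops or multiple arcs. We write $x\to y$ if $(x,y)$ is an arc, and we allow both $x\to y$ and $y\to x$ to hold. A \emph{graph} is a digraph in which $x\to y$ always implies $y\to x$. \emph{Paths} and \emph{circuits} follow the directions of the arcs, and the \emph{girth} is the least length of a circuit. In a strongly connected digraph $\Gamma$, let $\partial(x,y)$ be the least length of a path from $x$ to $y$. The pair $\tilde\partial(x,y)=(\partial(x,y),\partial(y,x))$ is the \emph{two-way distance} from $x$ to $y$.

Following Wang and Suzuki \cite{WS03}, a strongly connected digraph $\Gamma$ which is not a graph is called \emph{weakly distance-regular} if the number
$$p^{\alpha}_{\beta,\gamma}=|\{z\mid \tilde\partial(x,z)=\beta,\ \tilde\partial(z,y)=\gamma\}|$$
depends only on $\beta$, $\gamma$ and $\alpha=\tilde\partial(x,y)$. These are the \emph{intersection numbers} of $\Gamma$, and $\Gamma$ is \emph{commutative} if $p^{\alpha}_{\beta,\gamma}=p^{\alpha}_{\gamma,\beta}$ always holds.

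The \emph{underlying graph} of $\Gamma$ is obtained by adding the reverse of every arc. If it is complete, then $\Gamma$ is \emph{semicomplete}. Semicomplete weakly distance-regular digraphs of girth $2$ and $3$ correspond to non-symmetric association schemes with $3$ and $2$ classes, respectively \cite{YZW}. In the \emph{Cartesian product} $\Gamma^1\bx\cdots\bx\Gamma^d$, an arc moves one coordinate along an arc of its factor and fixes the others. The \emph{Hamming graph} $H(d,q)$ is the Cartesian product of $d$ copies of the complete graph $K_q$.

Wang and Suzuki \cite{WS03} asked when an orientation of a distance-regular graph is weakly distance-regular. Yang, Zeng and Wang \cite{YZW} took up this question for Hamming graphs, folded cubes and Doob graphs, and in \cite{ZYW} they treated Johnson graphs and folded Johnson graphs. Both papers assume commutativity throughout. For complete multipartite graphs, see \cite{LYW}. In this paper, we remove that assumption for the three families of \cite{YZW}. Our first main theorem concerns Hamming graphs.

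\begin{thm}\label{main}
A digraph is weakly distance-regular and has a Hamming graph as its underlying graph if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_4,\{1\})$;
\item[{\rm(ii)}] $\Cay(\Z_4,\{1\})\bx K_2$;
\item[{\rm(iii)}] $\Delta^1$ or $\Delta^1\bx\Delta^2$;
\item[{\rm(iv)}] $\Gamma^1\bx\cdots\bx\Gamma^n$, where $n\geq1$;
\item[{\rm(v)}] $\Gamma^1\bx\cdots\bx\Gamma^n\bx H(m,q)$, where $n,m\geq1$, and $n=1$ or $m\leq2$.
\end{itemize}
The $\Delta^i$ are semicomplete weakly distance-regular digraphs of girth $2$ with equal intersection numbers. The $\Gamma^i$ are semicomplete weakly distance-regular digraphs of girth $3$ on $q$ vertices with equal intersection numbers.
\end{thm}

The proof does not require the complete factors to have the same order.

\begin{thm}\label{general}
The weakly distance-regular digraphs whose underlying graphs are Cartesian products of complete graphs are exactly those listed in Theorem~\ref{main}, with $K_2$ in {\rm(ii)} replaced by $K_l$ and $H(m,q)$ in {\rm(v)} replaced by $H(m,l)$, for an arbitrary $l\geq2$.
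\end{thm}

The next two theorems settle the other two families.

\begin{thm}\label{folded}
A digraph is weakly distance-regular and has a folded $n$-cube with $n\geq3$ as its underlying graph if and only if it is isomorphic to $\Cay(\Z_4,\{1,2\})$, with $n=3$, or to $\Cay(\Z_8,\{1,5\})$, with $n=4$.
\end{thm}

\begin{thm}\label{doob}
Up to isomorphism, $\Cay(\Z_4^2,\{(1,0),(0,1),(-1,-1)\})$ is the only weakly distance-regular digraph whose underlying graph is a Doob graph.
\end{thm}

We shall see that all the listed digraphs are commutative, which gives the following.

\begin{cor}
A weakly distance-regular digraph is commutative if its underlying graph is a Cartesian product of complete graphs, a folded cube or a Doob graph.
\end{cor}

\begin{remark}
Families (i)--(iv) of Theorem~\ref{main} and the digraph of Theorem~\ref{doob} are those of \cite[Theorems 1.1 and 1.4]{YZW}; we refer to the arXiv version. Family (v) is commutative but is absent from \cite[Theorem 1.1]{YZW}, whose proof overlooks that a factor can be a complete graph. Its smallest member is $\Cay(\Z_3,\{1\})\bx K_3$. Likewise, the two familiar digraphs in Theorem~\ref{folded} are exceptions to \cite[Theorem 1.3]{YZW}.
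\end{remark}

In \cite{YZW}, commutativity determines the fourth vertex of a $4$-cycle from the other three. We replace it by a counting identity for $4$-cycles (Lemma~\ref{identity}), together with the observation that few small two-way distances are available. The comparison of degrees inside a clique and the study of the two-way distance $(2,2)$ go back to \cite[Section 3]{YZW}.

The paper is organized as follows. Section 2 collects notation and standard facts. Section 3 contains the general results on $4$-cycles. Theorems~\ref{main} and \ref{general} are proved in Section 4, Theorem~\ref{folded} in Section 5, and Theorem~\ref{doob} in Section 6.

\section{Preliminaries}

From now on, $\Gamma$ is a weakly distance-regular digraph with underlying graph $\Sigma$. The words \emph{adjacent}, \emph{neighbour}, \emph{edge}, \emph{cycle} and \emph{distance} refer to $\Sigma$.

\subsection{Association schemes}

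We write $\tau(x,y)$ for $\tilde\partial(x,y)$ and call it the \emph{type} of $(x,y)$. The partition of the ordered pairs by type is an association scheme; see \cite{BI84} for background. Put $(a,b)^*=(b,a)$ and
$$E=(1,1),\qquad S=(1,2),\qquad R=(1,3).$$
An \emph{$\alpha$-arc} is an arc of type $\alpha$, and an \emph{$E$-edge} is an edge formed by two $E$-arcs. An arc is \emph{proper} if its type is not $E$. It is \emph{short} if its type is $E$ or $S$, and \emph{long} otherwise. If $\tau(x,y)=\alpha$, then $y$ is an \emph{$\alpha$-neighbour} of $x$. Every vertex has the same number $k_\alpha$ of $\alpha$-neighbours, and $k_\alpha=k_{\alpha^*}$.

The \emph{pattern} of $(x,z)$ is the multiset of the pairs $(\tau(x,y),\tau(y,z))$, where $y$ runs over the common neighbours of $x$ and $z$. The member given by $y$ is \emph{forward} if $x\to y\to z$. The \emph{reversal} of $(\beta,\gamma)$ is $(\gamma^*,\beta^*)$.

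\begin{lemma}\label{pattern}
The type of $(x,z)$ determines its pattern, the distance between $x$ and $z$, and the number of paths of each length from $x$ to $z$.
\end{lemma}
\begin{proof}
The multiplicities in the pattern are intersection numbers. The adjacency matrices of $\Gamma$ and $\Sigma$ lie in the adjacency algebra of the scheme, and hence so do their powers.
\end{proof}

We use Lemma~\ref{pattern} constantly, and write $\Pi(\alpha)$, or $\Pi(a,b)$ if $\alpha=(a,b)$, for the pattern of the pairs of type $\alpha$. The members of $\Pi(\alpha^*)$ are the reversals of those of $\Pi(\alpha)$. Reversing all arcs of $\Gamma$ gives another weakly distance-regular digraph with underlying graph $\Sigma$. We refer to this as \emph{duality}.

\subsection{Distance-regular graphs}

We recall some elementary properties of the graphs in question; see \cite[Section 9.2]{BCN89}. A \emph{square} is an induced $4$-cycle.

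The \emph{folded $n$-cube} is $\Cay(\Z_2^{n-1},\{u_1,\ldots,u_n\})$, where $u_1,\ldots,u_{n-1}$ is a basis and $u_n$ is its sum. The edge $\{x,x+u_i\}$ has \emph{direction} $i$. This graph is $K_4$ for $n=3$ and $K_{4,4}$ for $n=4$. It has no triangles for $n\geq4$, and no closed walks of length $5$ for $n\geq6$.

The \emph{Shrikhande graph} is $\Cay(\Z_4^2,\{\pm(1,0),\pm(0,1),\pm(1,1)\})$. The neighbours of each vertex induce a hexagon. If $\{a,b,c\}$ is a triangle, then the only other triangle on $\{a,b\}$ is $\{a,b,a+b-c\}$. There are $32$ triangles, and any two are linked by a chain of triangles in which consecutive ones share an edge. Each $4$-cycle is either a \emph{straight} square $(x,x+g,x+2g,x+3g)$ or a \emph{rhombus}, that is, the boundary of two triangles with a common edge. Each edge lies on exactly one straight square.

A \emph{Doob graph} is a Cartesian product of at least one Shrikhande graph and any number of copies of $K_4$. Each of its edges lies in exactly two triangles.

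A \emph{layer} of a Cartesian product is a copy of a factor obtained by fixing all other coordinates. It contains all common neighbours of any two of its vertices. A pair at distance $2$ is \emph{transversal} if its vertices differ in two coordinates. A \emph{product square} is a square whose diagonals are transversal. Let $(x,y,y',x')$ be a product square and $z$ a common neighbour of $x$ and $y$. Then $x'$ and $y'$ have a common neighbour, always denoted by $z'$, such that $(x,z,z',x')$ and $(z,y,y',z')$ are product squares.

\section{General results}

In this section, $\Sigma$ is a Cartesian product of complete graphs, a Doob graph, or a folded $n$-cube with $n\geq5$. Two vertices at distance $2$ then have exactly two common neighbours, so their pattern has exactly two members.

By a \emph{line} we mean a complete layer, an edge of a Shrikhande layer, or an edge of a folded cube. Each edge lies in exactly one line. Let $\CC$ be the set of $4$-cycles not contained in a line. Every member of $\CC$ has a nonadjacent diagonal. Two edges with a common vertex lie in exactly one member of $\CC$ if they are in different lines, and in none otherwise. We call a $4$-cycle a circuit if it is one when traversed in a suitable direction.

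For adjacent $x$ and $y$, let $\eps(x,y)$ be $1$ if $(x,y)$ is a proper arc, $-1$ if $(y,x)$ is a proper arc, and $0$ otherwise. For a vertex $x$ of a line $K$, put
$$\delta_K(x)=\sum_{y\in K\setminus\{x\}}\eps(x,y).$$
Since $k_\alpha=k_{\alpha^*}$, we have $\sum_{K\ni x}\delta_K(x)=0$ for every $x$.

\begin{lemma}\label{line}
Let $x$ and $y$ be distinct vertices of a complete layer $K$.
\begin{itemize}
\item[{\rm(i)}] For each $\beta$, the number of $\beta$-neighbours of $x$ in $K$ depends only on $\tau(x,y)$, and hence so does $\delta_K(x)$. If $(x,y)$ is a short arc, then these quantities are the same for $x$ and for $y$.
\item[{\rm(ii)}] If $(x,y)$ is a long arc, then $\delta_K(x)-\delta_K(y)\geq2$. Moreover, for some long arc of $K$ this difference is at least $|K|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The common neighbours of $x$ and $y$ are the other vertices of $K$, so the number is a function $n_\beta(\alpha)$ of $\alpha=\tau(x,y)$. The number for $y$ is $n_\beta(\alpha^*)$. Put $f(\alpha)=n_\beta(\alpha)-n_\beta(\alpha^*)$, so that $f(E)=0$. An $S$-arc of $K$ lies on a circuit of length $3$ in $K$. Its arcs are short and $f$ sums to zero along it, so $f(S)=0$.

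(ii) No $z$ satisfies $y\to z\to x$. Hence $\eps(x,z)\geq\eps(y,z)$ for all $z\in K\setminus\{x,y\}$, which gives the first claim. Let $U$ and $W$ be the sets on which $\delta_K$ is largest and smallest. Every arc between $U$ and $K\setminus U$ is long and leaves $U$. Summing over $U$ shows that $\delta_K=|K|-|U|$ on $U$. Similarly $\delta_K=|W|-|K|$ on $W$. An arc from $U$ to $W$ therefore has difference $2|K|-|U|-|W|\geq|K|$.
\end{proof}

For $C=(x_0,x_1,x_2,x_3)\in\CC$, put $e_i=\eps(x_i,x_{i+1})$, with indices modulo $4$. The \emph{weight} of $C$ is
$$w(C)=(e_0+e_2)(e_1+e_3)=-\sum_{i=0}^{3}\eps(x_i,x_{i-1})\,\eps(x_i,x_{i+1}).$$
It does not depend on the starting vertex or on the direction.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{eq:id}
\sum_{C\in\CC}w(C)=\frac12\sum_{K}\sum_{x\in K}\delta_K(x)^2=\sum_{(x,y)}\frac{\delta_K(x)-\delta_K(y)}{2},
\end{equation}
where the last sum is over the proper arcs, and $K$ is the line containing $(x,y)$.
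\end{lemma}
\begin{proof}
The total contribution of a vertex $x$ to the left side is $-\sum\delta_K(x)\delta_{K'}(x)$, summed over the unordered pairs of distinct lines through $x$. This equals $\frac12\sum_{K\ni x}\delta_K(x)^2$, because $\sum_{K\ni x}\delta_K(x)=0$. For the second equality, expand one factor $\delta_K(x)$ by its definition.
\end{proof}

Let $D$ denote the common value in \eqref{eq:id}. In the last sum, a proper arc whose line has two vertices contributes $1$. In a complete layer, a short arc contributes $0$ and a long arc contributes at least $1$.

\begin{lemma}\label{dichotomy}
If a square is a circuit, then its four arcs have the same type. Moreover, exactly one of the following holds.
\begin{itemize}
\item[{\rm(A)}] Every member of $\CC$ has weight $0$, and $\delta_K(x)=0$ for all lines $K$ and all $x\in K$.
\item[{\rm(B)}] Some member of $\CC$ has positive weight, and $\Pi(2,2)=\{(\rho,\rho),(\rho^*,\rho^*)\}$ for some $\rho\in\{S,R\}$.
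\end{itemize}
In case {\rm(B)}, the members of $\CC$ of positive weight are exactly its circuits. They consist of $\rho$-arcs and have weight $4$. Also, any two $E$-neighbours of a vertex are adjacent.
\end{lemma}
\begin{proof}
Let $C=(x_0,x_1,x_2,x_3)\in\CC$ be a circuit containing a proper arc, with $x_0$ and $x_2$ nonadjacent. Put $\alpha_i=\tau(x_i,x_{i+1})$. Then $\Pi(2,2)$ contains $(\alpha_0,\alpha_1)$, $(\alpha_2,\alpha_3)$ and their reversals, and one of these reversals is not forward. So $(\alpha_0,\alpha_1)=(\alpha_2,\alpha_3)$, and this is the only forward member. If $C$ is a square, then $(\alpha_1,\alpha_2)$ is also a forward member of $\Pi(2,2)$, whence $\alpha_0=\alpha_1$. This proves the first statement.

If no weight is positive, then \eqref{eq:id} gives (A). Suppose $w(C)>0$. Then $e_0+e_2$ and $e_1+e_3$ are nonzero and have the same sign, so $C$ is a circuit as above. Now $w(C)=4e_0e_1$, so all its arcs are proper. If $C$ has a chord, then one of its two triangles is a circuit containing arcs of types $\alpha_0$ and $\alpha_1$, so both are $S$. Thus $\alpha_0=\alpha_1\in\{S,R\}$ in all cases, and (B) holds.

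For the last statements, note that every circuit in $\CC$ has a diagonal of type $(2,2)$. Two nonadjacent $E$-neighbours of a vertex would also form a pair of type $(2,2)$.
\end{proof}

Suppose that (B) holds and that every circuit in $\CC$ is a square. Then each $\rho$-arc lies on exactly $t=p^{\rho}_{(2,2),\rho^*}$ circuits of $\CC$, and $1\leq t\leq k_\rho$. If $N$ is the number of $\rho$-arcs, then the positive weights add up to $tN$. Hence
\begin{equation}\label{eq:t}
tN\geq D,\quad\text{with equality if and only if no weight is negative.}
\end{equation}

A \emph{bypass from $x$ to $y$} is a square $(x,x',y',y)$ with $x\to x'\to y'\to y$ in which at least one of $(x,x')$ and $(y',y)$ is proper.

\begin{lemma}\label{bypass}
Let $(x,x',y',y)$ be a bypass from $x$ to $y$, and let $(x,y)$ be a proper arc. Then $\tau(x,y)\neq S$. If $\tau(x,y)=R$, then $(x,y')$ and $(x',y)$ have types $(2,3)$ and $(2,4)$ in some order.
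\end{lemma}
\begin{proof}
Both pairs have types of the form $(2,j)$ with $j\leq\partial(y,x)+1$. It suffices to show that these types are distinct and differ from $(2,2)$.

Put $a=\eps(x,x')$, $b=\eps(x',y')$ and $c=\eps(y',y)$. These are nonnegative, and $a+c>0$. Recording only the values of $\eps$, the two patterns become $\{(a,b),(1,-c)\}$ and $\{(b,c),(-a,1)\}$. If $c=1$, then only the first has a member with second entry $-1$. If $a=1$, then only the second has a member with first entry $-1$. So the types are distinct.

If $\tau(x,y')=(2,2)$, then $y'\to x'\to x$, so $a=b=0$ and $c=1$. Then $(E,E)\in\Pi(2,2)$, which excludes (B), and the square has weight $-1$, which excludes (A). By duality, $\tau(x',y)\neq(2,2)$.
\end{proof}

For the rest of this section, $\Sigma$ is a Cartesian product of complete graphs or a Doob graph. A \emph{product circuit} is a product square which is a circuit.

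\begin{lemma}\label{noS}
No product circuit consists of $S$-arcs.
\end{lemma}
\begin{proof}
Suppose that $x\to y\to y'\to x'\to x$ is such a circuit. Then (B) holds with $\rho=S$. For any $z$ with $y\to z\to x$, the arcs $(y,z)$ and $(z,x)$ are short. So $(z,y')$ and $(x',z)$ have types in $\{(2,3),(3,2),(3,3)\}$, the type $(2,2)$ being excluded by its pattern.

\textbf{Case 1.} Some circuit of length $3$ through $(x,y)$ contains an $E$-arc.

On this circuit, some $S$-arc is followed by an $E$-arc, and some $S$-arc is preceded by one. By Lemma~\ref{pattern}, there are vertices $z$ and $u$, possibly equal, with $y\to z\to x$, $y\to u\to x$ and $\tau(y,z)=\tau(u,x)=E$. Then $(z,y')$ and $(x',u)$ have type $(2,3)$. Hence $\Pi(2,3)=\{(E,S),(S,E)\}$ and $\tau(z,z')=S$.

If $\tau(z,x)=E$, then $(x',z)$ has type $(2,3)$, which gives $\tau(z',z)=S$, a contradiction. So $\tau(z,x)=S$. The patterns of $(x,z')$ and $(z,x')$ contain $(S^*,S)$ and $(S,S^*)$, respectively, so both pairs have type $(3,3)$. The second member for $(z,x')$ is then $(S^*,S)$, contrary to $\tau(z,z')=S$.

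\textbf{Case 2.} There is a vertex $z$ with $\tau(y,z)=\tau(z,x)=S$.

The patterns of $(z,y')$ and $(z,x')$ contain $(S^*,S)$ and $(S,S^*)$, respectively, and each of these members is its own reversal. Since $\Pi(2,3)$ has a forward member, at least one of the two pairs has type $(3,3)$. If both do, then $\tau(z,z')$ equals both $S$ and $S^*$. So, by duality, we may assume that $\tau(z,y')=(3,3)$ and $\tau(z,x')\in\{(2,3),(3,2)\}$. In particular, $(S,S^*)\in\Pi(2,3)$. As $\Pi(3,3)$ is closed under reversal, we have $\tau(z,z')=\tau(y',z')$. This type is not $E$, because $\Pi(3,3)$ has no forward member.

If $z\to z'\to x'$, then $(y,z')$ has two forward members and $\partial(z',y)\leq3$. But neither $\Pi(2,2)$ nor $\Pi(2,3)$ has two forward members. Hence $x'\to z'\to z$. Then $(y',x',z')$ is a circuit, so $\tau(z',y')=\tau(z',z)=S$. Now $(y,z')$ has pattern $\{(S,S^*),(S,S^*)\}$, and therefore type $(3,3)$. This contradicts $(S^*,S)\in\Pi(3,3)$.
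\end{proof}

\begin{lemma}\label{triangle}
Suppose that some product circuit consists of $R$-arcs. Let $(x,y)$ be an $R$-arc and $z$ a common neighbour of $x$ and $y$. Then $\eps(x,z)=\eps(y,z)\neq0$, and the triangle $\{x,y,z\}$ contains no other $R$-arc.
\end{lemma}
\begin{proof}
We first claim that no triangle contains a path $v_0\to v_1\to v_2$ of $R$-arcs. In a complete layer $K$, Lemma~\ref{line} would give both $\delta_K(v_0)=\delta_K(v_1)$ and $\delta_K(v_0)>\delta_K(v_1)$. In a Shrikhande layer, $(v_0,v_2)$ would be an arc, of type $\gamma$ say, and $\Pi(R)=\{(\gamma,R^*),(R^*,\gamma)\}$. We could then continue the sequence so that $\tau(v_i,v_{i+1})=R$ and $\tau(v_i,v_{i+2})=\gamma$ for all $i$. Since $v_{i+3}\neq v_i$, we get $v_{i+3}-v_{i+1}=v_{i+2}-v_i$. So $(v_0,v_2,v_4,v_6)$ is a straight square and a circuit, whence $\gamma=R$. But then $(R,R)$ is a third member of $\Pi(R)$. The claim follows.

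Since $y\to z\to x$ is impossible, the lemma follows from the claim once we exclude $x\to z\to y$ for every $R$-arc $(x,y)$. By Lemma~\ref{pattern}, we may assume that $(x,y)$ lies on a product circuit $x\to y\to y'\to x'\to x$. Suppose that $x\to z\to y$, and put $\alpha=\tau(x,z)$ and $\beta=\tau(z,y)$. By the claim, $\alpha$ and $\beta$ are not both $R$.

Each of $(x',z)$ and $(z,y')$ has type $(2,2)$ or $(2,3)$. If both have type $(2,3)$, then $\Pi(2,3)=\{(R,\alpha),(\beta,R)\}$, which forces $\tau(z',z)=\tau(z,z')=R$. So, by duality, we may assume that $\tau(x',z)=(2,2)$. Then $x'\to x\to z\to z'\to x'$ is a circuit of $R$-arcs. Put $\gamma=\tau(y',z')$. By the claim, $\beta,\gamma\notin\{R,R^*\}$.

Suppose that $x,y,z$ lie in a complete layer $K$, and let $K'$ be the layer containing $x',y',z'$. Lemma~\ref{line} gives
$$\delta_K(y)=\delta_K(z)<\delta_K(x)=\delta_{K'}(y')=\delta_{K'}(z').$$
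By the same lemma, $\beta,\gamma\in\{E,S,S^*\}$ and $\gamma\notin\{\beta,\beta^*\}$. So exactly one of $\beta$ and $\gamma$ is $E$. Then $(z,y')$ and $(y,z')$ both have type $(2,3)$. But one of them has two forward members and the other has only one, a contradiction.

Suppose that $x,y,z$ lie in a Shrikhande layer. The arcs $(x,y)$, $(x,z)$, $(y',x')$ and $(z',x')$ show that $\Pi(R)$ contains $(R,\beta)$, $(R,\beta^*)$, $(\gamma,R)$ and $(\gamma^*,R)$. Hence $\Pi(R)=\{(R,E),(E,R)\}$. Applying this to $(x,y)$ and $(x,z)$, we find that $x+(y-z)$ and $x-(y-z)$ are $E$-neighbours of $x$. They are nonadjacent, contrary to Lemma~\ref{dichotomy}.
\end{proof}

\begin{lemma}\label{nobypass}
Suppose that some product circuit consists of $R$-arcs. Then no product square is a bypass from $x$ to $y$ with $\tau(x,y)\in\{S,R\}$.
\end{lemma}
\begin{proof}
Otherwise, Lemma~\ref{bypass} gives a transversal pair of type $(2,3)$ whose pattern involves $R$. We show instead that the existence of a transversal pair of type $(2,3)$ forces $\Pi(2,3)=\{(E,S),(S,E)\}$.

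Such a pair lies on a closed directed walk of length $5$, which changes one coordinate three times and another coordinate twice. If the latter two steps are cyclically consecutive, then some vertex $p$ lies on an $E$-edge and on a circuit of length $3$ in different layers.

If they are not consecutive, then the walk has the form $p\to p'\to v'\to v\to z\to p$, where $(p,p',v',v)$ is a product square and $z$ is a common neighbour of $p$ and $v$. If $v\to p$, then the square is a circuit and $(v,p)$ is an $R$-arc, contrary to Lemma~\ref{triangle}. So $\tau(p,v)=S$, and Lemma~\ref{bypass} gives $\tau(p,p')=E$. Again $p$ lies on an $E$-edge and on a circuit of length $3$ in different layers.

Since the $E$-neighbours of $p$ are pairwise adjacent, both arcs of this circuit at $p$ have type $S$. Together with the $E$-edge, they give pairs of type $(2,3)$ with the members $(E,S)$ and $(S,E)$, as required.
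\end{proof}

The following proposition is the main result of this section.

\begin{prop}\label{key}
Suppose that every $R$-arc lies on a product circuit. Then $(R^*,R)$ and $(R,R^*)$ do not both occur in patterns of transversal pairs.
\end{prop}
\begin{proof}
Suppose that both occur, so that $k_R\geq2$. Fix a vertex $v$. Join an $R^*$-neighbour and an $R$-neighbour of $v$ if they lie on a product circuit with $v$. The resulting bipartite graph has no isolated vertex and has at least two vertices in each part, so it has two disjoint edges. Let $C_1$ and $C_2$ be the corresponding circuits, and let $z_i$ be opposite to $v$ on $C_i$. By Lemma~\ref{triangle}, the four neighbours of $v$ on $C_1$ and $C_2$ are pairwise nonadjacent. Adding distances over the coordinates shows that $z_1$ and $z_2$ are at distance $4$. Hence $\tau(z_1,z_2)=(4,4)$, and no pair at distance $2$ has type $(4,4)$.

Let $(y,a,c,b)$ be a product square with $\tau(y,a)\in\{S,R\}$ and $\tau(y,b)=R$. By Lemma~\ref{nobypass}, neither $a\to c\to b$ nor $b\to c\to a$ holds. So $\tau(a,b)$ is $(3,3)$ or $(3,4)$, where we may have to interchange $a$ and $b$ if $\tau(y,a)=R$. Combining this with its dual, we obtain:
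\begin{itemize}
\item[$(*)$] if one of $(R^*,R)$, $(R,R^*)$, $(S^*,R)$, $(R,S^*)$ occurs for a transversal pair, then it occurs for a transversal pair of type $(3,3)$ or $(3,4)$.
\end{itemize}

\textbf{Case 1.} $\Gamma$ has an $S$-arc.

Some vertex has $R$-neighbours in two different layers, and any of its $S$-neighbours forms a transversal pair with one of them. So $(S^*,R)$ occurs for a transversal pair, and dually so does $(R,S^*)$. The four members in $(*)$ are distinct. Hence both $(3,3)$ and $(3,4)$ are types of pairs at distance $2$.

Let $(u,v)$ be an $S$-arc. Then $u$ is adjacent to at most one of the four neighbours of $v$ on $C_1$ and $C_2$. In a complete layer, this holds because they are pairwise nonadjacent. In a Shrikhande layer, it holds because one of the two common neighbours of $u$ and $v$ is joined to $v$ by a short arc. So $u$ and $z_i$ are at distance $3$ for some $i$. But $\partial(u,z_i)\leq3$ and $\partial(z_i,u)\leq4$, so $\tau(u,z_i)$ is $(3,3)$ or $(3,4)$, a contradiction.

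\textbf{Case 2.} $\Gamma$ has no $S$-arc.

By $(*)$, some vertex $y$ has $R$-neighbours $a$ and $b$ in different layers with $\partial(a,b)=3$. A shortest path $a\to u\to u'\to b$ changes one coordinate once and another twice. The latter two steps are not consecutive, since otherwise their ends would be adjacent and we would obtain a shorter path or an $S$-arc. This leaves two possibilities.

In the first, $u$ is a common neighbour of $y$ and $a$, and $(y,u,u',b)$ is a product square. Lemma~\ref{triangle} shows that $(y,u)$ is a proper arc. So this square is a bypass from $y$ to $b$, contrary to Lemma~\ref{nobypass}.

In the second, $u'$ is a common neighbour of $y$ and $b$, and $(y,a,u,u')$ is a product square. Lemma~\ref{triangle} gives $u'\to y$, so this square is a circuit. Then the triangle $\{u',y,b\}$ contains two $R$-arcs, contrary to Lemma~\ref{triangle}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

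We begin with sufficiency. The argument uses the standard extension of an association scheme to its Cartesian powers \cite{D73}; compare \cite[Proposition 2.7]{WS03} and \cite[Proposition 4.1]{YZW}.

\begin{prop}\label{sufficient}
The digraphs in Theorem~\ref{general} are weakly distance-regular and commutative.
\end{prop}
\begin{proof}
In a Cartesian product, the type of a pair is the sum of the types in the factors. For $\Cay(\Z_4,\{1\})\bx K_l$, the eight sums are distinct. So the types define the direct product of two commutative schemes. Case (i) is clear.

In (iii)--(v), each factor carries a scheme with at most three classes. Such a scheme is commutative, since its adjacency algebra is semisimple of dimension at most $4$ and has a representation of degree $1$. Assign to a pair of vertices the numbers $a,b,c$ of coordinates in which it has type $S,S^*,E$, respectively. The number of vertices with prescribed types to the pair in every coordinate is a product of intersection numbers of the factors. Factors sharing a nonzero type have equal intersection numbers. So summing these products shows that the triples $(a,b,c)$ define a commutative association scheme.

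The type of the pair is $(a+2b+c,\,2a+b+c)$. Two triples give the same type only if they differ by a multiple of $(1,1,-3)$. In each listed digraph, either $c\leq2$ for all pairs or $a+b\leq1$ for all pairs. Thus the type determines the triple.
\end{proof}

For the rest of this section, $\Sigma$ is a Cartesian product of complete graphs. Every member of $\CC$ is then a product square. We call a square $(x,y,y',x')$ \emph{parallel} if $\eps(x,y)=\eps(x',y')$ and $\eps(x,x')=\eps(y,y')$.

\begin{lemma}\label{parallel}
In case {\rm(A)}, every arc is short. In case {\rm(B)}, we have $\rho=R$ and $k_R=1$, and every long arc is an $R$-arc in a layer with two vertices. In both cases, every square is parallel or is a circuit of $R$-arcs.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{line}. In case (B), Lemma~\ref{noS} gives $\rho=R$. By Lemma~\ref{triangle}, distinct $R$-neighbours of a vertex lie in different layers, and so do distinct $R^*$-neighbours. Proposition~\ref{key} then gives $k_R=1$, and hence $t=1$. Each long arc contributes at least $1$ to $D$, so \eqref{eq:t} gives $N\geq D\geq N$. Therefore no weight is negative, and every long arc has type $R$ and contributes exactly $1$. By Lemma~\ref{line}(ii), its layer has two vertices.

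In either case, a square $(x,y,y',x')$ which is not a circuit of $R$-arcs has weight $0$. After relabelling, $\eps(x,y)=\eps(x',y')\geq0$. If the square is not parallel, we may also assume that $\eps(x,x')>\eps(y,y')$. Then $(x,x',y',y)$ is a bypass from $x$ to $y$. If $y\to x$, then it is a circuit with a proper arc, so it has weight $4$ by Lemma~\ref{dichotomy}. Hence $\tau(x,y)\in\{S,R\}$, contrary to Lemma~\ref{bypass} or Lemma~\ref{nobypass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{sufficient}, only necessity remains.

Suppose that (B) holds. By Lemma~\ref{parallel}, each vertex lies on a unique circuit $C\in\CC$, and $C$ uses two coordinates whose factors are $K_2$. Move $C$ along an edge of any other factor. The four squares swept out are not circuits of $R$-arcs, as $t=1$, so they are parallel. The new $4$-cycle is therefore a circuit with the same orientation. Hence all circuits in $\CC$ use the same two coordinates. Since all other squares are parallel, $\Gamma\simeq\Cay(\Z_4,\{1\})\bx\Gamma'$, where $\Gamma'$ is a possibly trivial product of semicomplete digraphs whose arcs are short.

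If $\Gamma'$ had an $S$-arc, then $(2,2)+(1,2)=(1,3)+(2,1)$ would be the type of a pair at distance $3$ and of a pair at distance $2$. So all arcs of $\Gamma'$ have type $E$. The $E$-neighbours of a vertex are pairwise adjacent, so $\Gamma'$ is a complete graph. This gives (i) or (ii).

Suppose that (A) holds. All squares are parallel, so $\Gamma$ is a Cartesian product of semicomplete digraphs whose arcs are short. By Lemma~\ref{line}(i), the valencies within a factor are constant and are determined by any nonzero type occurring in it. The remaining intersection numbers of the factor can be read from the patterns of its types. So each factor is a complete graph or a weakly distance-regular digraph, and two factors sharing a nonzero type have equal intersection numbers.

If some factor has both $E$-arcs and $S$-arcs, then $\Gamma\simeq\Delta^1\bx\cdots\bx\Delta^d$, with factors as in (iii). Otherwise $\Gamma\simeq\Gamma^1\bx\cdots\bx\Gamma^n\bx H(m,l)$, with $n\geq1$ and $m\geq0$. Finally, $(3,3)=S+S^*=E+E+E$ cannot be the type of pairs at both distances $2$ and $3$. Hence $d\leq2$ in the first case, and $n=1$ or $m\leq2$ in the second.
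\end{proof}

Theorem~\ref{main} is the special case in which all complete factors of $\Sigma$ have the same order.

\section{Proof of Theorem \ref{folded}}

Let $\Sigma$ be the folded $n$-cube, and let $k$ be the number of proper arcs leaving a vertex. Then $k\geq1$ and $n=k_E+2k$.

Suppose for now that $n\geq5$. Then $D=k|V(\Gamma)|>0$ and there are no triangles, so (B) holds with $\rho=R$. Lemma~\ref{dichotomy} gives $k_E\leq1$, so $k=\lfloor n/2\rfloor\geq2$. By \eqref{eq:t}, we have $tk_R\geq k$. Since $t\leq k_R$, it follows that $k_R\geq2$. Let $\Out(x)$ be the set of directions of the $R$-arcs leaving $x$.

\begin{lemma}\label{source}
Let $n\geq5$. If $(y,a,c,b)$ is a square with $\tau(y,a)=\tau(y,b)=R$, then $\tau(a,c)=\tau(b,c)=R$.
\end{lemma}
\begin{proof}
Suppose that $n\geq6$. No pair at distance $2$ is joined by a path of length $3$. So Lemma~\ref{bypass} excludes $a\to c\to b$ and $b\to c\to a$, and $\tau(a,b)=(4,4)$. Thus $(R^*,R)\in\Pi(4,4)$, and dually $(R,R^*)\in\Pi(4,4)$. The result follows.

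Suppose that $n=5$. Then $k_E=1$, $k_R=k=2$, $t\leq2$ and $N=D=32$. Let $(x,v,z,u)$ be a square with $\tau(x,v)=E$ and $\tau(v,z)=R$. Since $x$ is the only $E$-neighbour of $v$, the type $\sigma=\tau(x,z)$ is the same for all $R$-arcs $(v,z)$. It is $(2,3)$ or $(2,4)$.

Assume that $\tau(u,x)=R$. The square is not a circuit, so $\tau(u,z)=R$ and the weight is $-2$. By Lemma~\ref{pattern}, the $32$ choices of $(v,z)$ give $32$ distinct squares of weight $-2$. Then $D\leq32t-64\leq0$, a contradiction. Hence $\tau(x,u)=R$, and so $\tau(v,u)=\sigma$. Comparing the patterns of $(x,z)$ and $(v,u)$ gives $\tau(u,z)=\tau(z,u)=E$. Thus the $E$-edges at the two ends of an $R$-arc have the same direction. Any four of the $u_i$ generate the group, so all $E$-edges have the same direction, say $5$. Moreover, $\Out(x+u_5)=\Out(x)$ for all $x$.

The square $(y,a,c,b)$ has no $E$-edge, whereas $(E,R)\in\Pi(\sigma)$. So Lemma~\ref{bypass} again excludes $a\to c\to b$ and $b\to c\to a$. If the lemma fails, then $\tau(c,a)=\tau(c,b)=R$ and the square has weight $-4$. Then $t=2$ by \eqref{eq:t}, so every path of two $R$-arcs lies on a circuit of $\CC$. Hence, for each $R$-arc $(x,z)$, the set $\Out(z)$ is the complement of $\Out(x)$ in $\{1,2,3,4\}$.

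We may therefore assume that the directions of successive $R$-arcs on any path alternate between $\{1,2\}$ and $\{3,4\}$. A path of length at most $3$ between $x$ and $x+u_1+u_2$ would use exactly the directions $1,2$ or exactly the directions $3,4,5$. So there is no such path, and the same holds for $x+u_3+u_4$. If $\Out(x)=\{1,2\}$, then these two pairs have patterns $\{(R,R^*),(R,R^*)\}$ and $\{(R^*,R),(R^*,R)\}$. Both then have type $(4,4)$, a contradiction.
\end{proof}

Let $g_1,\ldots,g_k$ be the standard generators of $\Z_4^k$, and put $\omega=(2,\ldots,2)$.

\begin{lemma}\label{cayley}
Let $n\geq5$. Then $\Gamma\simeq\Cay(\Z_4^k/\langle\omega\rangle,\{g_1,\ldots,g_k\})$ if $n=2k$, and $\Gamma\simeq\Cay(\Z_4^k,\{g_1,\ldots,g_k,\omega\})$ if $n=2k+1$.
\end{lemma}
\begin{proof}
Let $i\in\Out(x)$. By Lemma~\ref{source}, $\Out(x+u_i)$ contains $\Out(x)\setminus\{i\}$, and so it has exactly one further element $i'$. Each circuit of $\CC$ through $(x,x+u_i)$ yields such an element. Hence $t=1$, and so $k_R=k$. The circuits through $x$ thus split the $2k$ directions of the proper arcs at $x$ into pairs $\{i,i'\}$ with $i\in\Out(x)$.

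The pair $\{i,i'\}$ is also a pair at $x+u_i$. Let $j\in\Out(x)\setminus\{i\}$, and let $j''$ be the partner of $j$ at $x+u_i$. Then
$$\Out(x+u_i+u_j)=(\Out(x)\setminus\{i,j\})\cup\{i',j''\}.$$
Reaching the same vertex through $x+u_j$ shows that this set contains $j'$. So $j''=j'$, and the pairing is constant along $R$-arcs. The $2k$ paired elements $u_i$ generate the group, so the pairing is the same at every vertex.

A step in direction $i$ or $i'$ interchanges $i$ and $i'$ in $\Out$ and changes nothing else. Hence the $R$-arcs lift to the Cartesian product of $k$ circuits of length $4$ on the $2k$-cube. This product is $\Cay(\Z_4^k,\{g_1,\ldots,g_k\})$, and the antipodal map of the cube is translation by $\omega$. For $n=2k$, antipodal vertices are identified. For $n=2k+1$, they are joined by the $E$-edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{folded}]
Suppose that $n\geq5$, and identify $\Gamma$ with the digraph in Lemma~\ref{cayley}. If $n=5$, then $(0,g_1+g_2)$ and $(0,g_1+\omega)$ both have type $(2,3)$, but only the second pattern involves $E$.

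If $n\geq6$, put $g=(1,\ldots,1)$ and $h=(2,0,1,\ldots,1)$. Then $-g=g+\omega$ and $-h=(0,2,1,\ldots,1)+\omega$. Since $k\geq3$, the pairs $(0,g)$ and $(0,h)$ both have type $(k,k)$ if $n=2k$, and both have type $(k,k+1)$ if $n=2k+1$. But there are $k!$ paths of length $k$ from $0$ to $g$, and only $k!/2$ from $0$ to $h$. So every $n\geq5$ contradicts Lemma~\ref{pattern}.

Suppose that $n=3$. Then $k=k_E=1$. The proper arcs form a circuit through all four vertices, and $\Gamma\simeq\Cay(\Z_4,\{1,2\})$.

Suppose that $n=4$, so that $\Sigma=K_{4,4}$. If $k=1$, then all in-degrees and out-degrees are $3$. So any two vertices in the same part form a pair of type $(2,2)$, and $k_{(2,2)}=3$. One such pair is joined by a path of two proper arcs, and hence all are. This is impossible, since only one such path starts at each vertex.

Hence $k=2$ and $k_E=0$. Two vertices in the same part form a pair of type $(2,2)$ exactly when their sets of out-neighbours differ. As all in-degrees are $2$, we get $k_{(2,2)}\in\{2,3\}$. The four paths of length $2$ from a vertex are distributed equally among its $(2,2)$-neighbours, so $k_{(2,2)}=2$. Thus $\Gamma$ is a circuit of length $4$ with every vertex doubled, that is, $\Gamma\simeq\Cay(\Z_8,\{1,5\})$.

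Conversely, the types in $\Cay(\Z_4,\{1,2\})$ distinguish all four group elements. In $\Cay(\Z_8,\{1,5\})$, they give the classes $\{0\}$, $\{1,5\}$, $\{2,6\}$, $\{3,7\}$, $\{4\}$, which are the orbits of multiplication by $5$. In both cases the classes are the orbits of a group of automorphisms of an abelian group, so they define a commutative scheme.
\end{proof}

\section{Proof of Theorem \ref{doob}}

Let $\Sigma$ be a Doob graph, and let $P$ be the number of proper arcs in Shrikhande layers. Each of these arcs contributes $1$ to $D$, so $D\geq P$. The pattern of every arc has two members. We shall use the following two facts.
\begin{itemize}
\item[(a)] A triangle whose three arcs are proper and of the same type $\alpha$ is a circuit. Otherwise $\Pi(\alpha)$ would contain $(\alpha,\alpha)$, $(\alpha,\alpha^*)$ and $(\alpha^*,\alpha)$.
\item[(b)] A $K_4$-layer on which $\delta_K$ vanishes has an $E$-edge at every vertex, because $\delta_K(x)$ is a sum of three terms.
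\end{itemize}

\begin{lemma}\label{rhoS}
Case {\rm(B)} holds, and $\rho=S$.
\end{lemma}
\begin{proof}
In case (A), every edge of a Shrikhande layer is an $E$-edge, so $\Pi(E)=\{(E,E),(E,E)\}$. By (b), every edge of a $K_4$-layer is then an $E$-edge as well, and $\Gamma$ is a graph. So (B) holds.

Suppose that $\rho=R$. No rhombus is a circuit, since its chord would put an $R$-arc on a circuit of length $3$. Thus \eqref{eq:t} applies.

Assume that $t=1$. Then $N\geq D$, so every proper arc in a Shrikhande layer has type $R$. By (a), each of the $32$ triangles of the layer contains an $E$-edge. The $E$-neighbours of a vertex are pairwise adjacent, so it has at most two in the layer, and the layer has at most $16$ $E$-edges. Hence each vertex has exactly two $E$-neighbours in the layer, and each triangle has exactly one $E$-edge. This is impossible, because those two neighbours are adjacent.

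So $t\geq2$. Each edge lies on at most one straight square, and therefore every $R$-arc lies on a product circuit. By Proposition~\ref{key} and duality, we may assume that all $R$-neighbours of any given vertex lie in a single layer through it. They are pairwise nonadjacent by Lemma~\ref{triangle}, and $k_R\geq t\geq2$. So this layer is a Shrikhande layer, and $k_R\leq3$.

Let a Shrikhande layer $L$ have $r_L$ $R$-arcs and $p_L$ proper arcs. Then $k_R$ divides $r_L$. Also $p_L>0$, since the $E$-neighbours of a vertex are pairwise adjacent. By Lemma~\ref{triangle}, exactly $2r_L$ triangles of $L$ contain an $R$-arc, and each of them contains two proper arcs of other types. Each arc lies in two triangles, so $p_L\geq3r_L$. If equality holds, then every triangle with a proper arc contains an $R$-arc and has three proper arcs. This property spreads across edges to all $32$ triangles, so $r_L=16$. Now
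$$\sum_L p_L\leq D\leq tN\leq3\sum_L r_L\leq\sum_L p_L.$$
Hence $t=k_R=3$, and $r_L=16$ for every $L$. But $3$ does not divide $16$.
\end{proof}

Put $\Lambda=\Cay(\Z_4^2,\{(1,0),(0,1),(-1,-1)\})$.

\begin{lemma}\label{layers}
Every Shrikhande layer induces a digraph isomorphic to $\Lambda$, and every $K_4$-layer has an $E$-edge at each vertex. Moreover, every pair of type $(2,2)$ lies in a Shrikhande layer.
\end{lemma}
\begin{proof}
Suppose that a rhombus is a circuit $x\to y\to z\to w\to x$, with chord $z\to x$. The chord is short, and (a), applied to $\{z,w,x\}$, shows that it has type $E$. So $\Pi(S)=\{(E,S^*),(S^*,E)\}$. The common neighbour $v\neq z$ of $x$ and $y$ then satisfies $\tau(v,x)=S$ and $\tau(v,y)=E$. In turn, the common neighbour $u\neq y$ of $v$ and $x$ satisfies $\tau(u,x)=E$. The vertices $z,y,v,u$ are consecutive on the hexagon around $x$. So $z$ and $u$ are nonadjacent $E$-neighbours of $x$, a contradiction.

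By Lemma~\ref{noS}, all circuits in $\CC$ are therefore straight squares. This proves the last statement. These circuits have no arcs in common, so their weights add up to at most $P$. As $D\geq P$, equality holds throughout. Thus every proper arc in a Shrikhande layer lies on a straight circuit, and $\delta_K$ vanishes on every $K_4$-layer. Now (b) gives the statement about $K_4$-layers.

Every straight square contains a proper arc, so it is a circuit of $S$-arcs. By (a), every triangle in a Shrikhande layer is a circuit. The orientation of one edge then determines the whole layer. So the layer is $\Lambda$ or its reverse, and these are isomorphic under $x\mapsto-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{doob}]
In a Shrikhande layer identified with $\Lambda$, the vertices $a=(0,0)$ and $b=(1,3)$ are at distance $2$, with pattern $\{(S,S^*),(S^*,S)\}$. So $\tau(a,b)=(3,3)$. The neighbour $w=(1,1)$ of $a$ satisfies $\tau(w,b)=(2,2)$. Hence every pair $(a,b)$ of type $(3,3)$ is at distance $2$, and $a$ has a neighbour $w$ with $\tau(w,b)=(2,2)$.

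If $\Sigma$ has a factor $K_4$, then an $E$-edge of a $K_4$-layer followed by a pair of type $(2,2)$ gives a pair of type $(3,3)$ at distance $3$. This is a contradiction.

If $\Sigma$ has two Shrikhande factors, let $a$ and $b$ be $S$-neighbours of a vertex in different layers. By Lemma~\ref{bypass}, no path of length $2$ joins them, so $\tau(a,b)=(3,3)$. Choose $w$ as above. By Lemma~\ref{layers}, $w$ differs from $b$ in only one coordinate, and it also differs from $a$ in only one. As $(a,b)$ is transversal, $w$ is adjacent to $b$, contrary to $\tau(w,b)=(2,2)$. Thus $\Gamma\simeq\Lambda$.

Conversely, in $\Lambda$ the types $S$, $S^*$, $(2,2)$ and $(3,3)$ correspond to the three generators, their negatives, their doubles and their six differences. These are the nonzero orbits of the group of automorphisms of $\Z_4^2$ permuting the three generators. So $\Lambda$ is weakly distance-regular and commutative.
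\end{proof}

\end{document}
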